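\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\epsilon}

\title{Anomalous large deviations of the power\\ injected in a granular gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kinetic approximations predict an exponential tail for the work $W(t)$ that a thermostat performs on a granular gas. We determine this tail rigorously for the homogeneous stochastic model of $N$ inelastic hard spheres, for all $N\ge2$, all dimensions $d\ge2$ and all restitution coefficients $0<\alpha<1$. It is a stretched exponential with an explicit constant. Large deviations of $W/t$ occur at speed $t^{1/2}$ for the Gaussian thermostat and at speed $t^{3/4}$ for the stochastic thermostat. In the second case a single formula covers both tails, from the Gaussian range to deviations of order $t$, and has a first-order transition at order $t^{4/5}$. The logarithms of the two far tails are in the universal ratio $15^{1/4}$. The exponential tail is not recovered by taking $N\to\infty$ first.

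\medskip\noindent
\textbf{R\'esum\'e. Grandes d\'eviations anormales de la puissance inject\'ee dans un gaz granulaire.}
Nous d\'eterminons rigoureusement les queues de la loi du travail fourni \`a un gaz homog\`ene de $N$ sph\`eres dures in\'elastiques \`a collisions al\'eatoires. Les grandes d\'eviations ont pour vitesse $t^{1/2}$ (thermostat gaussien) ou $t^{3/4}$ (thermostat stochastique), avec des fonctions de taux explicites. Dans le second cas, les logarithmes des deux queues sont dans le rapport universel $15^{1/4}$.

\medskip\noindent
\emph{Mots-cl\'es :} puissance inject\'ee ; gaz granulaire ; exponentielle \'etir\'ee
\end{abstract}

\section{Motivations}

Grains lose energy whenever they collide, so a granular gas remains agitated only while work is done on it. The work $W(t)$ received during a long time $t$ is one of the few global observables of such a gas, and its statistics have been compared in experiments \cite{FM} with the fluctuation relation of reversible systems \cite{ECM,GC}. The comparison is usually made in terms of
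\[
\pi(w)=\lim_{\eps\downarrow0}\lim_{t\to\infty}\frac1t\ln\PP\big(|W(t)/t-w|<\eps\big),\qquad
\mu(\lambda)=\lim_{t\to\infty}\frac1t\ln\EE\,e^{-\lambda W(t)} .
\]

Visco, Puglisi, Barrat, Trizac and van Wijland \cite{V07,V05,V06} computed these functions from a molecular chaos closure and a Gaussian approximation. They found that $\mu$ is finite down to a negative branch point, and that $\pi(w)$ decreases linearly at large $w$. As $w\to0$, their $\pi$ has a finite limit for the Gaussian thermostat and diverges as $-w^{-1/3}$ for the stochastic one. They also observed in \cite{V07} that energy differences have stretched exponential tails, with exponents $1/2$ and $3/4$. Following \cite{Fa,vZC}, they warned that time boundary terms might therefore alter $\pi$ beyond some threshold, which they left undetermined. The two exponents originate in the one-particle velocity tails \cite{EP,vNE,BGP}.

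Deviations at sublinear speed have since been studied in simpler systems. For sums of independent stretched exponential variables, a Gaussian fluctuation competes with a single large term \cite{Na,BKLP}. The same competition was found, by physical arguments, for the Ornstein--Uhlenbeck process \cite{NT,Sm}. Bazhba, Blanchet, Laeven and Zwart \cite{BBLZ} proved the far upper tail for additive functionals of one-dimensional diffusions started at a point. For elastic particles, large deviations of the Kac walk are treated in \cite{He,BBBH}. None of these results applies to an irreversible many-body collision process, and we know of no exact result for the tails of $W$ in a granular gas.

Here we obtain these tails without any closure. We work with the $N$-particle process that underlies Direct Simulation Monte Carlo. Its molecular chaos closure is the Boltzmann equation used in \cite{V07}. The result differs qualitatively from the kinetic prediction: $\pi(w)=0$ for every $w$ above the mean, and the true speed is a fractional power of $t$. The idea that a single burst dominates comes from \cite{Na,NT,Sm,BBLZ}. What we add is the optimal burst of the gas and its exact cost, the different cost of negative deviations, and a supermartingale argument showing that no other trajectory does better. Section 2 sets up the model and Section 3 contains the main theorems. Section 4 deals with small powers and large $N$, and Section 5 returns to the fluctuation relation.

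\section{The driven gas and its steady state}

\subsection{Collisions}

Fix $N\ge2$, $d\ge2$ and $0<\alpha<1$. We work in the centre-of-mass frame, since the total momentum is not damped by collisions. The state $V=(v_1,\dots,v_N)$ thus belongs to $H=\{\sum_iv_i=0\}$, a space of dimension $n=d(N-1)$. We write $r=|V|$, $E=r^2/2$ and $v_{ij}=v_i-v_j$.

Each pair $i<j$ collides along the unit vector $\sigma$ at rate $(N\ell)^{-1}(v_{ij}\cdot\sigma)_+\dd\sigma$, where $\ell$ sets the mean free path. The collision acts as
\[
v_i\to v_i-\tfrac{1+\alpha}2(v_{ij}\cdot\sigma)\sigma,\qquad
v_j\to v_j+\tfrac{1+\alpha}2(v_{ij}\cdot\sigma)\sigma .
\]
It removes the energy $\delta=\frac{1-\alpha^2}{4}(v_{ij}\cdot\sigma)^2\le(1-\alpha^2)E$, so it multiplies $r$ by a factor in $[\alpha,1]$. Let $J(V,\dd V')$ be the jump kernel. Its total mass is
\[
\nu(V)=\frac{\beta_d}{N\ell}\sum_{i<j}|v_{ij}|,\qquad
\beta_d=\int(\sigma_1)_+\dd\sigma=\frac{\pi^{(d-1)/2}}{\Gamma(\frac{d+1}2)} .
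\]
This is a norm on $H$, and
\begin{equation}\label{nu}
\kappa r\le\nu(V)\le\frac{\beta_d}{\ell}\sqrt N\,r,\qquad
\kappa=\frac{\beta_d}{\ell}\sqrt{1-\frac1N}.
\end{equation}
Indeed $\sum_{i<j}|v_{ij}|^2=Nr^2$, so the upper bound is the Cauchy--Schwarz inequality. The triangle inequality gives $(N-1)\max|v_{ij}|\le\sum_{i<j}|v_{ij}|$, which yields the lower bound. The lower bound is an equality when $v_2=\dots=v_N$. We fix a unit vector $\mathbf e\in H$ of this form, describing one fast grain among grains at relative rest.

Collisions with $\delta<\rho E$ have $v_{ij}\cdot\sigma\le C\sqrt\rho\,r$, so their total rate is at most $C\sqrt\rho\,r$. Hence for every $\eps>0$ there is $\rho\in(0,1)$ such that
\begin{equation}\label{graze}
J(V,\{\delta\ge\rho E\})\ge(1-\eps/4)\kappa r .
\end{equation}
Positive constants $C,c$ may change from line to line. They may depend on the model and on $\eps$, but not on $t$.

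\subsection{Two thermostats}

For the \emph{Gaussian thermostat}, $\dot V=\gamma V$ between collisions. We exclude the absorbing state $V=0$, and the work is $W(t)=\gamma\int_0^tr^2\dd s$.

For the \emph{stochastic thermostat}, $\dd V=\sqrt{2\Gamma}\,\dd B$ between collisions, with $B$ a standard Brownian motion in $H$. The work is the Stratonovich integral of the force against the velocity, that is,
\[
W(t)=n\Gamma t+\sqrt{2\Gamma}\int_0^tV\cdot\dd B\quad\text{(It\^o integral)}.
\]

In both cases $W(t)=E(t)-E(0)+D(t)$, where $D\ge0$ is the dissipated energy. The following notation lets us treat the two thermostats together.
\[
\begin{array}{l|ccccc}
 & X(t)&b&m&p&K\\ \hline
\text{Gaussian}&W(t)&\gamma&1&1/2&\sqrt2\,\kappa/\gamma\\
\text{stochastic}&W(t)-n\Gamma t&\Gamma&2&3/4&\frac{2^{7/4}}3\sqrt{\kappa/\Gamma}
\end{array}
\]
The constants $K$ and $p$ are determined by the identity
\begin{equation}\label{HJ}
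b\,r^2\,(pKE^{p-1})^m=\kappa r .
\end{equation}

\subsection{Steady state}

Let $\cL$ be the generator. By \eqref{graze}, $\cL r^2\le C-cr^3$, so the process does not explode. It is Feller, because rates and jumps depend continuously on $V$. For the Gaussian thermostat and $q>0$ we also have
\begin{equation}\label{neg}
\cL r^{-q}\le(-q\gamma+C\alpha^{-q}r)\,r^{-q},
\end{equation}
with $C$ independent of $q$. Put $U=1+r^2$ in the stochastic case and $U=1+r^2+r^{-1}$ in the Gaussian case. The sublevel sets of $U$ are compact and $\cL U\le C-cU$. Writing $\PP_V,\EE_V$ for the process started at $V$, we obtain
\begin{equation}\label{drift}
\EE_VU(V(s))\le e^{-cs}U(V)+C,\qquad \int_0^T\EE_Vr(s)^3\dd s\le C\,(T+U(V)).
\end{equation}

\begin{lemma}\label{erg}
(a) There is a unique stationary law. Its averages, denoted $\langle\cdot\rangle$, satisfy $\langle U\rangle<\infty$, and it charges every nonempty open cone.

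(b) For $f$ bounded and continuous and $\eta>0$,
\[
\PP_V\Big(\Big|\frac1t\int_0^tf(V(s))\dd s-\langle f\rangle\Big|\ge\eta\Big)\le C\,U(V)e^{-ct}.
\]
\end{lemma}

\begin{proof}
(a) Existence and $\langle U\rangle<\infty$ follow from \eqref{drift} by the Krylov--Bogoliubov argument. We claim that, for each starting point, the law of $V(1)$ charges every set of positive Lebesgue measure in some ball centred at $0$. This excludes two mutually singular invariant laws, which proves uniqueness. It also proves the statement on cones.

For the stochastic thermostat, the claim follows by considering paths without collisions. For the Gaussian thermostat, collisions are linear maps and commute with the flow. Given the sequence of colliding pairs, $V(1)$ is a smooth function of the directions $\sigma$, and these have a positive density on the open set where they are allowed. By Sard's theorem almost every value of this function is regular, and near a regular point the function is a projection in suitable coordinates. It therefore suffices to show that any small enough $V^*$ with distinct velocities can be reached from $V\ne0$ by finitely many collisions.

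Identify a plane containing $v_{ij}\neq0$ with $\mathbb C$. One collision can multiply $v_{ij}$ by any $z\ne1$ on the circle with diameter $[-\alpha,1]$. The products $z\bar z$ cover $[\alpha^2,1)$. The point of argument $\vartheta/k$ has modulus $1-O(k^{-2})$, so its $k$th power is a rotation by $\vartheta$ with arbitrarily small loss. Thus every multiplier with $0<|z|<1$ is attainable. In other words, we can move $v_i$ to any point of the open ball with diameter $[v_i,v_j]$ other than its centre, keeping $v_i+v_j$ fixed.

First we make the sum of the velocities nonzero over every proper nonempty subset of grains. If such a sum vanishes, some $i$ inside and some $j$ outside the subset have $v_i\ne v_j$. A small move of this pair makes the sum nonzero and keeps the other nonzero sums nonzero.

Now call all grains active. As long as at least three are active, pick an active $i$. The active velocities add up to zero, so $v_i\cdot v_j<0$ for some active $j$. The origin then lies in the ball with diameter $[v_i,v_j]$. It is not the centre, because $v_i+v_j$ is one of the subset sums. Move $v_i$ to $0$ and deactivate $i$. We end with two active grains having opposite nonzero velocities. All the conditions used are open, so for small $V^*$ the same moves can leave each deactivated grain at $v_i^*$ instead of $0$. One more move brings the last two grains to their targets.

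(b) We may assume $\langle f\rangle=0$, $|f|\le1$ and $\eta\le1$. For all large $T$ and all $V$,
\[
\EE_V\int_0^Tf\,\dd s\le\eta T/4+U(V).
\]
Otherwise there are counterexamples with $T_k\to\infty$, and necessarily $U(V_k)\le T_k$. By \eqref{drift} their mean occupation measures are tight. Any limit is stationary and gives $f$ a mean of at least $\eta/4$, contradicting (a).

Let $F=\int_0^T(f-\eta/2)\dd s$, so that $|F|\le2T$. For $0<a\le1/(4T)$,
\[
\EE_V\big[e^{aF}\big(1+2aU(V(T))\big)\big]
\le1+a\Big(U(V)-\frac{\eta T}4\Big)+4a^2T^2+4a\big(e^{-cT}U(V)+C\big).
\]
Taking $T$ large and then $a$ small makes the right side at most $1+2aU(V)$. Iterate over blocks of length $T$, apply Markov's inequality, and repeat with $-f$.
\end{proof}

From now on $\PP$ and $\EE$ refer to the stationary process, and $\chi=b\langle r^2\rangle$. The mean power $\bar w$ equals $\chi$ for the Gaussian thermostat and $n\Gamma$ for the stochastic one.

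\section{Large deviations of the injected power}

\subsection{Results}

\begin{theorem}[Gaussian thermostat]\label{thG}
For every $w>\bar w$,
\[
\lim_{t\to\infty}\frac1{\sqrt t}\ln\PP\big(W(t)\ge wt\big)=-\frac\kappa\gamma\sqrt{2(w-\bar w)} .
\]
For every $w<\bar w$, $\PP(W(t)\le wt)\le Ce^{-ct}$.
\end{theorem}

\begin{theorem}[Stochastic thermostat]\label{thS}
Let $K_+=K=\frac{2^{7/4}}{3}\sqrt{\kappa/\Gamma}$ and $K_-=15^{1/4}K$. Suppose that $x=x(t)$ satisfies $x/\sqrt{t\ln t}\to\infty$ and $x=O(t)$. Then, as $t\to\infty$,
\[
-\ln\PP\big(\pm(W(t)-\bar wt)\ge x\big)\sim
\cI_\pm(x,t):=\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{4\chi t}+K_\pm y^{3/4}\Big\}.
\]
\end{theorem}

The minimum is attained at $y=0$ exactly when $x\le y/2+2K_\pm\chi t\,y^{-1/4}$ for all $y>0$, that is, when
\begin{equation}\label{xc}
x\le x_\pm=\tfrac52(K_\pm\chi t)^{4/5}.
\end{equation}
At $x_\pm$ the minimiser jumps from $0$ to $\frac25x_\pm$, which is a first-order transition of the kind found in \cite{BKLP,Sm}. For $x\gg t^{4/5}$ we have $\cI_\pm\sim K_\pm x^{3/4}$.

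These rates are continuous and strictly monotone on each side of the mean, so differences of tails give the probabilities of intervals. Hence $W(t)/t$ obeys a large deviation principle at speed $t^p$, with rate function
\begin{equation}\label{rate}
I_{\rm G}(w)=\begin{cases}K(w-\bar w)^{1/2},&w\ge\bar w,\\+\infty,&w<\bar w,\end{cases}
\qquad
I_{\rm S}(w)=\begin{cases}K(w-\bar w)^{3/4},&w\ge\bar w,\\15^{1/4}K(\bar w-w)^{3/4},&w<\bar w.\end{cases}
\end{equation}
The constant $K$ does not depend on $\alpha$, and it has a finite limit as $N\to\infty$.

\subsection{A supermartingale}

Let $G(E)=K(1+E)^p$. This function is increasing and concave, $G'\le K$, and $br^2G'(E)^m\le\kappa r$ by \eqref{HJ}. Fix $0<\eps<1/4$ and $\zeta_0\ge K$. Let $|\zeta|\le\zeta_0$, with $\zeta\ge0$ if $m=1$. We call $\phi$ \emph{admissible up to} $h\le\infty$ if $\phi(0)=0$, if $\phi'$ is continuous and piecewise $C^1$, and if for $0\le E\le h$
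\begin{equation}\label{adm}
\phi'\ge\eps G',\qquad|\zeta+\phi'|\le(1-\eps)G',\qquad\phi''\le|G''| .
\end{equation}

\begin{lemma}\label{super}
There are $\eta,L>0$, depending only on $\eps$, $\zeta_0$ and the model, with the following property. For $t\ge1$ put $\theta=|\zeta|^m+1/t$, $f=b\min(r^2,L^2)$ and
\[
Y(s)=\exp\Big(\zeta X(s)-|\zeta|^m\int_0^sf\,\dd s'-\eps\theta s\Big),\qquad
\Psi_\phi=1+\eta\theta e^{\phi(E)} .
\]
If $\phi$ is admissible up to $h$ and $E(0)\le h$, then $Y\Psi_\phi$, stopped when $E$ exceeds $h$, is a supermartingale. Moreover,
\begin{equation}\label{mom}
\langle e^{(1-\eps)G(E)}\rangle<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=e^{\phi(E)}$, and write the drift of $e^{\zeta X}\Phi$ as $e^{\zeta X}\cL_\zeta\Phi$. It\^o's formula gives
\[
\frac{\cL_\zeta\Phi}{\Phi}=br^2(\zeta+\phi')^m+(m-1)\Gamma\,(n\phi'+r^2\phi'')
+\int J(V,\dd V')\big(e^{\phi(E-\delta)-\phi(E)}-1\big),
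\]
where the middle term is absent for the Gaussian thermostat. By \eqref{adm}, the first term is at most $(1-\eps)\kappa r$ and the second is at most $C$. The integrand of the third is nonpositive, and $\phi(E)-\phi(E-\delta)\ge\eps\rho EG'(E)$ when $\delta\ge\rho E$. By \eqref{graze}, the third term is therefore at most
\[
-(1-\eps/4)\kappa r\big(1-e^{-\eps\rho EG'(E)}\big)\le C-(1-\eps/4)\kappa r .
\]
Thus $\cL_\zeta\Phi\le(C-\frac34\eps\kappa r)\Phi$. Since $\phi'\le\zeta_0+K$, the function $\Phi$ is bounded on bounded sets, uniformly in $\zeta$, $h$ and $\phi$. Consequently, with uniform constants,
\begin{equation}\label{lyap}
\cL_\zeta\Phi\le C_1-c_1r\Phi\qquad\text{for }E\le h .
\end{equation}

Choose $\eta=\eps/C_1$. Then choose $L$ so that $\eta c_1re^{\eps(G(E)-K)}\ge br^2$ for $r\ge L$. We have $\cL_\zeta1=b|\zeta|^mr^2$, $\Psi_\phi\ge1$ and $\phi\ge\eps(G-K)$. The drift of $Y\Psi_\phi$ is thus at most
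\[
Y\big[\,|\zeta|^m(br^2-f)-\eta\theta c_1r\Phi\,\big]\le0 ,
\]
and a nonnegative local supermartingale is a supermartingale.

Finally take $\zeta=0$ and $\phi=(1-\eps)(G-K)$ in \eqref{lyap}. This gives $c_1\int_0^T\EE_V[r\Phi]\,\dd s\le\Phi(V)+C_1T$. Applying Lemma \ref{erg}(b) to truncations of $r\Phi$, we get $\langle r\Phi\rangle\le C_1/c_1$, which implies \eqref{mom}.
\end{proof}

Put $\chi_\eps=\chi+2\eps$ and $G_\eps=(1-2\eps)G$, and let $\cG$ be the event $\int_0^tf\,\dd s\le(\chi+\eps)t$. By Lemma \ref{erg}, $\PP(\cG^c)\le Ce^{-ct}$, which is negligible on all the scales considered below. On $\cG$,
\begin{equation}\label{Y}
Y(t)\ge\exp\big(\zeta X(t)-\chi_\eps|\zeta|^mt-\eps\big).
\end{equation}

\subsection{Upper bounds for an excess of work}

We sort trajectories by their peak energy. For an integer $h\ge1$, let $\cA_h$ be the event $h-1<\sup_{s\le t}E(s)\le h$. For $0\le\zeta\le G_\eps'(h)$, the two functions
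\[
\phi_1=(1-\eps)(G-K)-\zeta E,\qquad\phi_0=\eps(G-K)
\]
are admissible up to $h$. We use $\phi_1$ until the first time $S$ at which $E\ge h-1$, and $\phi_0$ afterwards. The energy has no upward jumps, so optional stopping applies at $S$ and at the exit time from $\{E\le h\}$. It gives
\begin{align*}
\EE[Y(t);\cA_h]&\le\EE\big[Y(S)\Psi_{\phi_0}(V(S));\,S\le t,\ E(0)\le h\big]\\
&\le\max_{h-1\le E\le h}\frac{\Psi_{\phi_0}}{\Psi_{\phi_1}}\;\EE\big[\Psi_{\phi_1}(V(0));E(0)\le h\big].
\end{align*}
The last expectation is bounded, by \eqref{mom}. Since $1/\theta\le t$, the ratio is at most
\[
(1+t/\eta)\,e^{\phi_0-\phi_1}\le Ct\,e^{\zeta h-G_\eps(h)} .
\]
Together with \eqref{Y}, this shows that for $0\le\zeta\le G'_\eps(h)$,
\begin{equation}\label{key}
\PP\big(X(t)\ge x,\ \cG,\ \cA_h\big)\le Ct\exp\big\{-\big[G_\eps(h)+\zeta(x-h)-\chi_\eps\zeta^mt\big]\big\},
\end{equation}
where $C$ does not depend on $h$ or $\zeta$.

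\emph{Gaussian thermostat.} Take $x=wt$ and $y=(w-\chi_\eps)t$, which is positive for small $\eps$. If $h\le y$, choose $\zeta=G_\eps'(h)$. The bracket in \eqref{key} is then $G_\eps(h)+G'_\eps(h)(y-h)$, which is at least $G_\eps(y)$ by concavity. If $h>y$, choose $\zeta=0$. Summing over $h$ gives
\[
\PP(W(t)\ge wt,\ \cG)\le Ct^2e^{-G_\eps(y)} .
\]
Letting $t\to\infty$ and then $\eps\to0$ proves the upper bound in Theorem \ref{thG}. The second assertion of that theorem follows from Lemma \ref{erg}(b), because $W(t)\ge\gamma\int_0^t\min(r^2,L^2)\dd s$ for every $L$.

\emph{Stochastic thermostat.} If $h\le x$, choose $\zeta=\min\{(x-h)/(2\chi_\eps t),\,G'_\eps(h)\}$ and put $y=x-2\chi_\eps\zeta t\in[h,x]$. The bracket equals
\[
G_\eps(h)+\zeta(y-h)+\frac{(x-y)^2}{4\chi_\eps t}\ \ge\ G_\eps(y)+\frac{(x-y)^2}{4\chi_\eps t}.
\]
The inequality holds because either $y=h$, or $\zeta=G_\eps'(h)$ and concavity applies. If $h>x$, choose $\zeta=0$. Summing over $h$,
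\[
\PP(X(t)\ge x,\ \cG)\le Ct^2\exp\big\{-\min(1-2\eps,\chi/\chi_\eps)\,\cI_+\big\}.
\]
The hypotheses on $x$ give $\ln t\ll\cI_\pm=O(t^{3/4})$. Letting $\eps\to0$ proves the upper bound for the positive tail.

\subsection{Upper bound for a deficit of work}

For the stochastic thermostat we now take $\zeta=-\lambda$, with $0\le\lambda\le x/(2\chi t)$. This range is bounded, and we choose $\zeta_0$ to contain it. The function
\[
\phi(E)=\eps(G(E)-K)+\int_0^E(\lambda-G'(u))_+\,\dd u
\]
is admissible up to $\infty$. This time we sort trajectories by their \emph{initial} energy. Lemma \ref{super}, \eqref{mom} and \eqref{Y} give
\begin{gather*}
\PP\big(X(t)\le-x,\ \cG,\ h-1<E(0)\le h\big)\le Ce^{-\mathcal S},\\
\mathcal S=G_\eps(h)+\lambda x-\chi_\eps\lambda^2t-\int_0^h(\lambda-G')_+\,\dd u .
\end{gather*}

Let $y=y(\lambda)$ be the length of the interval $\{u\in[0,h]:G'(u)<\lambda\}$, whose right endpoint is $h$ when it is nonempty. The last integral equals $\lambda y-G(h)+G(h-y)$. Since $y(\lambda)$ is continuous and $y(0)=0$, we can choose $\lambda$ so that $2\chi_\eps\lambda t+y=x$. Then
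\[
\mathcal S\ge(1-2\eps)\big[2G(h)-G(h-y)\big]+\frac{(x-y)^2}{4\chi_\eps t}.
\]
For $u,y\ge0$, H\"older's inequality gives
\begin{equation}\label{holder}
2(u+y)^{3/4}=(1+15)^{1/4}(u+y)^{3/4}\ge u^{3/4}+15^{1/4}y^{3/4},
\end{equation}
with equality when $y=15u$. Taking $u=1+h-y$, we get $2G(h)-G(h-y)\ge K_-y^{3/4}$. Hence $\mathcal S\ge\min(1-2\eps,\chi/\chi_\eps)\,\cI_-$.

We sum this bound over $h\le3x+1$. The remaining event $E(0)>3x$ has probability at most $Ce^{-(1-\eps)K(3x)^{3/4}}$ by \eqref{mom}. This is small enough, because $3^{3/4}>15^{1/4}$. The upper bound for the negative tail follows.

\subsection{Optimal trajectories and lower bounds}

\emph{Gaussian thermostat.} By Lemma \ref{erg}(a), for large $A$ the set
\[
\mathcal C=\{\nu(V)<(1+\eps)\kappa r,\ 1/A<r<A\}
\]
has positive stationary probability. Let $t'=t-\gamma^{-1}\ln t$. By the second assertion of Theorem \ref{thG}, with probability bounded away from zero we have both $W(t')\ge(\bar w-\eps)t$ and $V(t')\in\mathcal C$.

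Now require that no collision occur until $r$ reaches $R=[A^2+2(w-\bar w+\eps)t]^{1/2}$. For large $t$ this takes less time than $t-t'$, and it supplies the missing work. Its conditional probability is
\[
\exp\Big\{-\frac{\nu(V(t'))}{\gamma}\Big(\frac R{r(t')}-1\Big)\Big\}\ge e^{-(1+\eps)\kappa R/\gamma}.
\]
The work cannot decrease afterwards. Letting $\eps\to0$ completes the proof of Theorem \ref{thG}.

\medskip
\emph{Stochastic thermostat.} Here $X$ is a continuous martingale with quadratic variation $2\Gamma\int r^2\dd s$. We build trajectories from three moves. Given $\eps$, we choose a large ball $\cB=\{r\le R_0\}$ of stationary probability at least $1/2$.

\smallskip
(i) \emph{Gaussian drift.} If $T\to\infty$ and $0\le z=o(T)$, then uniformly in $V\in\cB$,
\begin{equation}\label{md}
\PP_V\big(\pm X(T)\ge z,\ V(T)\in\cB\big)\ge c\,e^{-(1+\eps)z^2/(4\chi T)} .
\end{equation}
We prove this by the standard blocking argument (compare \cite{dA}). Let $q$ be the probability that a centred normal variable of variance $2\chi$ exceeds $a$. Take $a$ so large that $q/2\ge e^{-(1+\eps)a^2/(4\chi)}$. By \eqref{drift}, we can choose $R_0$ so that $\PP_V(V(\tau)\notin\cB)\le q/4$ for all $V\in\cB$ and all large $\tau$.

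By Lemma \ref{erg}(b) and the third-moment bound in \eqref{drift}, $2\Gamma\tau^{-1}\int_0^\tau r^2\dd s\to2\chi$ in probability, uniformly in $V\in\cB$. The martingale central limit theorem then gives, for large $\tau$,
\[
\inf_{V\in\cB}\PP_V\big(\pm X(\tau)\ge a\sqrt\tau,\ V(\tau)\in\cB\big)\ge q/2 .
\]
Divide $[0,T]$ into $k=\lfloor z^2/(a^2T)\rfloor+1$ equal blocks. Their length $\tau$ tends to infinity, and $ka\sqrt\tau\ge z$. The Markov property bounds the left side of \eqref{md} below by $(q/2)^k$, which proves it.

\smallskip
(ii) \emph{Collisionless flight.} Let $y\ge1$ and $0\le E_a,E_b\le2y$. Let $u(s)$ move monotonically from $\sqrt{2E_a}$ to $\sqrt{2E_b}$ with $|\dot u|=2\sqrt{\Gamma\kappa u}$. This takes a time $\tau=O(y^{1/4})$, and
\[
\int_0^\tau\Big(\frac{\dot u^2}{4\Gamma}+\kappa u\Big)\dd s=K\big|E_b^{3/4}-E_a^{3/4}\big| .
\]
Start within a bounded distance of $u(0)\mathbf e$. The Cameron--Martin formula and Jensen's inequality, applied on a symmetric set, give
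\begin{multline}\label{CM}
\PP\Big(\sup_{s\le\tau}\big|\sqrt{2\Gamma}B(s)-(u(s)-u(0))\mathbf e\big|\le\varrho\Big)\\
\ge e^{-\int_0^\tau\dot u^2\dd s/(4\Gamma)}\;\PP\Big(\sup_{s\le\tau}\big|\sqrt{2\Gamma}B(s)\big|\le\varrho\Big).
\end{multline}
For $\varrho=1$ the last factor is at least $e^{-C(1+\tau)}$. Along such a path $\nu\le\kappa u+C$, since $\nu$ is a norm and $\nu(\mathbf e)=\kappa$. So with probability at least
\[
\exp\big\{-K|E_b^{3/4}-E_a^{3/4}|-Cy^{1/4}\big\}
\]
no collision occurs and the gas ends within a bounded distance of $\sqrt{2E_b}\,\mathbf e$. By energy balance, $X$ then changes by $E_b-E_a+O(\sqrt y)$.

\smallskip
(iii) \emph{Relaxation.} Suppose that $r^2=O(y)$ initially, with $\ln t\le y=O(t)$. By \eqref{drift}, if $R_0$ is large, the gas is in $\cB$ after a time $C\ln t$ with probability at least $3/4$. The increment of $X$ over this time has second moment $O(y)$. Hence, for large $t$, with probability at least $1/2$ the gas is in $\cB$ and this increment is at most $y^{2/3}$ in absolute value.

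\smallskip
Let $y_*$ be a minimiser in $\cI_\pm$, and set $z=x-y_*$ and $y=(1+\eps)(y_*+\ln t)$. Since $z^2\le4\chi tK_\pm x^{3/4}$, we have $z=o(t)$. Moves (ii) and (iii) last a time $o(t)$, and their errors $O(y^{2/3})$ are smaller than $y-y_*$ for large $t$.

For the positive tail, start in $\cB$ and use move (i). Finish at time $t$ with a flight from energy $0$ to energy $y$. Then $X(t)\ge z+y_*=x$, and the flight costs $Ky^{3/4}$ to leading order.

For the negative tail, stationarity allows us to start in $\cB$ before time $0$. Perform a flight that reaches energy $16y/15$ at time $0$. Follow it with a flight down to energy $y/15$, during which the noise extracts the work $y$. Then use (iii), and use (i) up to time $t$. This gives $X(t)\le-x$. To leading order the two flights cost
\[
K\big[2(16y/15)^{3/4}-(y/15)^{3/4}\big]=15^{1/4}Ky^{3/4}.
\]

In both cases the probability is at least $\exp\{-(1+\eps+o(1))\cI_\pm-O(\ln t)\}$. Since $\cI_\pm\gg\ln t$, this completes the proof of Theorem \ref{thS}. \qed

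\section{Small powers and large systems}

\subsection{The limit $w\to0$ at fixed initial velocities}

If the initial velocities are fixed, then $W(t)\ge-E(0)$, and the flight that produces negative work is unavailable. This is the setting in which to test the predictions of \cite{V07} at small $w$. The behaviours predicted there for the two thermostats turn out to be qualitatively interchanged: the stochastic one has a finite limit and the Gaussian one diverges.

\begin{theorem}\label{thsmall}
Fix the initial state $V$. The following hold for all small $w>0$, with $C$ independent of $w$.

(a) For the stochastic thermostat, let $e_0>0$ be the ground state energy of $-\Gamma\Delta+\nu$ on $L^2(H)$. Then, as $t\to\infty$, all limit points of $t^{-1}\ln\PP_V(W(t)\le wt)$ lie in $[-e_0,\,-e_0+Cw^{1/3}]$.

(b) For the Gaussian thermostat,
\[
\limsup_{t\to\infty}\frac1t\ln\PP_V(W(t)\le wt)\le C-\frac{\gamma\ln(1/w)}{2\ln(1/\alpha)} .
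\]
\end{theorem}

\begin{proof}
(a) The potential $\nu$ is Lipschitz and tends to infinity. The spectrum is therefore discrete, and the ground state $\psi_0$ is positive, bounded and $C^2$ (see \cite{Si}). We normalise it by $\max\psi_0=1$.

By the Feynman--Kac formula and the spectral theorem, the probability of having no collision up to time $t$ and ending in the unit ball is asymptotic to $ce^{-e_0t}$. On this event $W(t)\le1/2$, which gives the lower bound.

For the upper bound, note that $\sup_{u\ge0}ue^{-c\lambda u^2}=O(\lambda^{-1/2})$. Hence, uniformly in $V$,
\[
\int J(V,\dd V')e^{-\lambda\delta}\le\eta/2,\qquad\eta=C\lambda^{-1/2}.
\]
Take $\lambda$ so large that $\eta\le1$, and put $\psi=\psi_0+\eta$. The drift of $e^{-\lambda D}\psi$, divided by $e^{-\lambda D}$, is at most
\[
\Gamma\Delta\psi-\nu\psi+\eta=-e_0\psi+\eta(e_0+1-\nu)\le(-e_0+C\eta)\psi .
\]
The last step holds because $\psi_0$ is bounded below on the compact set $\{\nu\le e_0+1\}$. Therefore $\EE_Ve^{-\lambda D(t)}\le(2/\eta)e^{(-e_0+C\eta)t}$. Now use $D(t)\le W(t)+E(0)$ and Markov's inequality with $\lambda=w^{-2/3}$.

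(b) Choose $q$ so that $\alpha^{2q}=w$. By \eqref{neg}, the drift of $F=r^{-q}e^{-W/w}$ is at most
\[
\big(-q\gamma+Cw^{-1/2}r-\gamma r^2/w\big)F\le(C-q\gamma)F .
\]
On $\{W(t)\le wt\}$ we have $F(t)\ge(r(0)^2+2wt)^{-q/2}e^{-t}$, and Markov's inequality gives the result.
\end{proof}

\subsection{Taking $N\to\infty$ first}

Theorems \ref{thG} and \ref{thS} hold at fixed $N$, whereas kinetic theory concerns large $N$. The next bound shows that exchanging the limits does not restore the exponential tail.

\begin{theorem}\label{thN}
For either thermostat and any $A,w>0$, there are $C$ and $t_0$, independent of $N$, such that
\[
\PP_V\big(W(t)\ge Nwt\big)\ge\exp(-CNt^p)
\]
for all $N\ge2$, all $t\ge t_0$ and all $V$ with $N/A\le|V|^2\le AN$.
\end{theorem}

\begin{proof}
In this proof all constants are independent of $N$. We use the bound $\nu\le C\sqrt Nr$ from \eqref{nu}.

For the Gaussian thermostat, forbid collisions until $r$ reaches $R=(|V|^2+2Nwt)^{1/2}$. This takes a time at most $(2\gamma)^{-1}\ln(1+2Awt)\le t$. Its probability is at least $e^{-C\sqrt NR}\ge e^{-CN\sqrt t}$.

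For the stochastic thermostat, let $\tau=t^{1/4}$. Since $\cL r^2\le2n\Gamma$, we have $r(t-\tau)^2\le CNt$ with probability at least $1/2$. During the remaining time apply \eqref{CM}, with $u$ linear and of total displacement $R=C'\sqrt{Nt}$, and with $\varrho=C\sqrt{N\tau}$. By Doob's inequality the last factor in \eqref{CM} is at least $1/2$. Forbid collisions as well; their rate along the path is $O(N\sqrt t)$. The total cost is
\[
\frac{R^2}{4\Gamma\tau}+O(N\sqrt t\,\tau)=O(Nt^{3/4}).
\]
If $C'$ is large enough, then $W(t)\ge E(t)-E(0)\ge Nwt$.
\end{proof}

Thus $(Nt)^{-1}\ln\PP_V(W(t)\ge Nwt)\to0$ as $t\to\infty$, uniformly in $N$.

\section{Consequences for kinetic theory and the fluctuation relation}

By \eqref{rate}, $\pi(w)=0$ for all $w\ge\bar w$ with the Gaussian thermostat. With the stochastic thermostat in its steady state, $\pi(w)=0$ for all real $w$. Markov's inequality then gives $\mu(\lambda)=+\infty$ for all $\lambda<0$ in the first case, and for all $\lambda\ne0$ in the second. The branch points found in \cite{V07} are therefore absent from the particle model, and the threshold anticipated there is located at the mean itself. A Gaussian one-particle distribution can be expected to miss this effect, since the optimal trajectory gives a macroscopic energy to a single grain.

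For the stochastic thermostat and $\lambda>0$, we have $\EE e^{-\lambda D}\le1$ while $\mu(\lambda)=+\infty$. So the similarity between the tilted operators of $W$ and $D$ established in \cite{V07} does not make their stationary generating functions equal.

For the same thermostat, the asymmetry between positive and negative work can now be given exactly. For $w>0$,
\[
\lim_{\eps\downarrow0}\lim_{t\to\infty}\frac1{t^{3/4}}
\ln\frac{\PP(|W(t)/t-w|<\eps)}{\PP(|W(t)/t+w|<\eps)}=I_{\rm S}(-w)-I_{\rm S}(w).
\]
When $w\le\bar w$, the right side is $15^{1/4}K[(\bar w+w)^{3/4}-(\bar w-w)^{3/4}]$. Both the speed and the dependence on $w$ differ from those of the Gallavotti--Cohen relation.

The Gaussian branch of Theorem \ref{thS}, if extrapolated to negative work, would give a linear relation at speed $t$. Its slope would be $\bar w/\chi=1/T_g$, where $T_g=\langle r^2\rangle/n$ is the granular temperature. This is the slope observed at short times in \cite{V07}. However, negative work requires $x\ge\bar wt$, which exceeds the threshold \eqref{xc} at large $t$.

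A parameter-free relation does hold, but it compares the two sides of the mean. For $t^{4/5}\ll x=O(t)$,
\[
\lim_{t\to\infty}\frac{\ln\PP(W(t)\le\bar wt-x)}{\ln\PP(W(t)\ge\bar wt+x)}=15^{1/4},
\]
whatever the values of $N$, $d$, $\alpha$, $\ell$ and $\Gamma$. The ratio is slightly less than $2$, the value obtained by creating an energy $x$ and then extracting all of it. By \eqref{holder}, it is cheaper to create more, extract fifteen sixteenths of it, and let collisions dissipate the rest.

\section{Conclusion}

In the homogeneous inelastic hard-sphere gas, the cost of a large excess of injected power is that of one grain which accelerates without colliding. This cost is sublinear in time, and we have computed it exactly for both thermostats, together with the negative tail and the crossover to Gaussian statistics for the stochastic one. All these results are asymptotic in $t$, and they make no claim about the accuracy of kinetic approximations over short times.

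Three questions remain open. We have not determined the speed-$t$ rate function throughout $0<w<\bar w$, nor the crossover to Gaussian statistics for the Gaussian thermostat. Our proofs also concern random collisions, and do not cover Newtonian hard spheres with positions.

\begin{thebibliography}{99}
\bibitem{FM} K. Feitosa and N. Menon, Phys. Rev. Lett. \textbf{92}, 164301 (2004).
\bibitem{ECM} D.J. Evans, E.G.D. Cohen and G.P. Morriss, Phys. Rev. Lett. \textbf{71}, 2401 (1993).
\bibitem{GC} G. Gallavotti and E.G.D. Cohen, Phys. Rev. Lett. \textbf{74}, 2694 (1995).
\bibitem{V07} P. Visco, A. Puglisi, A. Barrat, E. Trizac and F. van Wijland, \emph{Power injected in a granular gas}, C. R. Physique \textbf{8}, 641 (2007); cond-mat/0703120.
\bibitem{V05} P. Visco, A. Puglisi, A. Barrat, E. Trizac and F. van Wijland, Europhys. Lett. \textbf{72}, 55 (2005).
\bibitem{V06} P. Visco, A. Puglisi, A. Barrat, E. Trizac and F. van Wijland, J. Stat. Phys. \textbf{125}, 529 (2006).
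\bibitem{Fa} J. Farago, J. Stat. Phys. \textbf{107}, 781 (2002).
\bibitem{vZC} R. van Zon and E.G.D. Cohen, Phys. Rev. Lett. \textbf{91}, 110601 (2003).
\bibitem{EP} S.E. Esipov and T. P\"oschel, J. Stat. Phys. \textbf{86}, 1385 (1997).
\bibitem{vNE} T.P.C. van Noije and M.H. Ernst, Granular Matter \textbf{1}, 57 (1998).
\bibitem{BGP} A.V. Bobylev, I.M. Gamba and V.A. Panferov, J. Stat. Phys. \textbf{116}, 1651 (2004).
\bibitem{Na} A.V. Nagaev, Theory Probab. Appl. \textbf{14}, 51 (1969).
\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, \emph{Large deviations at the transition for sums of Weibull-like random variables}, arXiv:2007.08164.
\bibitem{NT} D. Nickelsen and H. Touchette, Phys. Rev. Lett. \textbf{121}, 090602 (2018).
\bibitem{Sm} N.R. Smith, \emph{Anomalous scaling and first-order dynamical phase transition in large deviations of the Ornstein--Uhlenbeck process}, arXiv:2109.14972.
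\bibitem{BBLZ} M. Bazhba, J. Blanchet, R.J.A. Laeven and B. Zwart, \emph{Large deviations asymptotics for unbounded additive functionals of diffusion processes}, arXiv:2202.10799.
\bibitem{He} D. Heydecker, \emph{Large deviations of Kac's conservative particle system and energy non-conserving solutions to the Boltzmann equation}, arXiv:2103.14550.
\bibitem{BBBH} G. Basile, D. Benedetto, L. Bertini and D. Heydecker, \emph{Large time analysis of the rate function associated to the Boltzmann equation: dynamical phase transitions}, arXiv:2501.00402.
\bibitem{dA} A. de Acosta, Ann. Probab. \textbf{25}, 259 (1997).
\bibitem{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7}, 447 (1982).
\end{thebibliography}

\end{document}
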